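# A short proof of the lower bound for the LCS of $k$ grammar-compressed strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganesh, Kociumaka, Lincoln and Saha proved that, under the Orthogonal Vectors hypotheses, computing the longest common subsequence of $k$ strings of total length $N$ and total grammar size $n$ requires time $(N^{k-1}n)^{1-o(1)}$. We give a short, self-contained proof. The reduction is deterministic, uses $k+2$ letters, and defines the strings by one explicit formula. Every letter is charged to one of the $k$ strings, so a single use of the pigeonhole principle replaces the two nested alignment gadgets of the earlier proof.

## 1. Introduction

A *straight-line program* (SLP) is an acyclic context-free grammar with one rule per nonterminal, so it generates exactly one string. Its size is the total length of its right-hand sides. In *compressed $k$-LCS* we are given SLPs of total size $n$ for $k$ strings of total length $N$. We must compute the length of a longest common subsequence (LCS) of these strings. Throughout, $k\ge2$ is a constant and $[x]=\{1,\dots,x\}$.

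In *$K$-Orthogonal Vectors* ($K$-OV) we are given $m$ vectors in $\{0,1\}^d$, where $d=m^{o(1)}$. We must decide whether some $K$ of them have coordinatewise product zero. We allow repetitions, which does not change the answer when $m\ge K$. The *$K$-OV hypothesis* says that this problem has no $O(m^{K-\gamma})$-time algorithm for any $\gamma>0$.

**Theorem 1.** *Fix $k\ge 2$, $\varepsilon\in(0,1]$ and $\delta\in(0,1)$. Suppose that compressed $k$-LCS over $k+2$ letters can be solved in time $O\big((N^{k-1}n)^{1-\delta}\big)$ on instances with $n=\Theta(N^\varepsilon)$. Then, for some constant $K$, the $K$-OV problem can be solved in time $O(m^{K-1})$.*

*Hence, if the $K$-OV hypothesis holds for all constants $K$, compressed $k$-LCS requires time $(N^{k-1}n)^{1-o(1)}$ on these instances.*

This gives Theorem 1.1 of Ganesh, Kociumaka, Lincoln and Saha [8] at full strength. They state it for an alphabet of size $\Theta(k)$ and for $n=N^{\varepsilon\pm o(1)}$.

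The $K$-OV hypotheses follow from the Strong Exponential Time Hypothesis (SETH) [10]. Refutations of the Exponential Time Hypothesis, and hence of SETH, were announced in 2026; see the accounts in [5, 6]. We therefore state Theorem 1 first as an unconditional reduction. Our proof does not use those announcements.

### Previous results

For two uncompressed strings, quadratic conditional lower bounds for LCS are due to Abboud, Backurs and Vassilevska Williams [2] and to Bringmann and Künnemann [4]. They followed the bound of Backurs and Indyk for edit distance [3]. The paper [2] also proves an $N^{k-o(1)}$ bound for $k$ strings over $O(k)$ letters.

For two compressed strings, Abboud, Backurs, Bringmann and Künnemann [1] proved an $(Nn)^{1-o(1)}$ bound. This matches the known $\tilde O(Nn)$-time algorithms [9, 7].

For general $k$, the only earlier proof I know is the original one [8, §§6.2–6.5]. It imports coordinate gadgets from [2]. It builds an alignment gadget from long runs of separators, and wraps it in a selector gadget that normalizes its value. It analyzes this construction twice, by cases, and applies it at two nested levels. The outer level also uses a randomized reduction to instances with a unique solution.

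### What is new

The contribution is the proof. It needs no weighted separators, selector gadget, nesting or uniqueness reduction, and it uses no outside lemma. It rests on three observations.

1. **Every letter has an owner** among the $k$ strings. The length of a common subsequence is then a fixed number minus the number of owned positions that it misses.
2. **Only stretches with no miss need to be analyzed.** One string has $M$ blocks, and it is easy to miss just one position per block. A subsequence that does better passes through some block with no miss at all. We never have to bound what a misaligned subsequence can gain.
3. **One movable letter tests a coordinate.** A star must be inserted into one of the $k-1$ gaps of the word $0\,1\cdots(k-1)$, and string $i$ forbids gap $i$ when its bit is 1.

Several ingredients are borrowed. The coordinate-by-coordinate layout of the vectors and its grammar come from [1]. From [8] we take the use of $k-1$ such strings together with one sparse string. We also take from [8] the idea of giving each string a separator letter that is absent from its own padding. A fallback that scores slightly less than an orthogonal tuple goes back to [2, 3].

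## 2. The strings

Put $r=k-1$. Let $u_1,\dots,u_L$ and $v_1,\dots,v_M$ be any two lists of vectors in $\{0,1\}^d$. A *solution* is a choice of $j_0,\dots,j_r\in[M]$ and $s_1,\dots,s_r\in[L]$ such that

$$
v_{j_0}[t]\cdot\prod_{i=1}^{r} v_{j_i}[t]\,u_{s_i}[t]=0\qquad\text{for all }t\in[d]. \tag{1}
$$

We construct strings $S_0,\dots,S_r$ whose LCS tells whether a solution exists. Products and powers of words denote concatenation.

**Letters.** The alphabet consists of the *digits* $0,1,\dots,r$, the *star* $\ast$ and the *marker* $\#$. The string $S_i$ *owns* the digit $i$. The string $S_0$ also owns the star and the marker.

**Cells.** Let $C=0\,1\cdots r$. The *cells* are the following words, where $i\in[r]$:

$$
\begin{aligned}
c_0(0)&=C, & c_0(1)&=0\,1\cdots(r-1)\ast 1\,2\cdots r,\\
c_i(0)&=0\ast1\ast\cdots\ast r,\qquad & c_i(1)&=c_i(0)\text{ without the star between } i-1\text{ and } i.
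\end{aligned}
$$

For example, when $k=4$ we have $c_0(1)=012{\ast}123$, $c_2(0)=0{\ast}1{\ast}2{\ast}3$ and $c_2(1)=0{\ast}12{\ast}3$. When $k=2$ we have $c_0(1)=0{\ast}1$. Every cell contains $C$ as a subsequence.

**Blocks.** For $j\in[M]$ and $i\in[r]$, define

$$
B_{0,j}=\#\,\Big(\prod_{t=1}^{d} C^{L-1}\,c_0\big(v_j[t]\big)\Big)\,C,
\qquad
B_{i,j}=(C\,\#)^L\,\prod_{t=1}^{d}\prod_{s=1}^{L}c_i\big(v_j[t]\,u_s[t]\big).
$$

Once a marker in a block has been chosen, we number the cells of that block by consecutive integers so that cell 1 comes directly after the marker. Earlier cells get the numbers $0,-1,\dots$. Cells $1,\dots,dL$ always exist. For each $t\in[d]$,

$$
\text{cell } tL \text{ is }
\begin{cases}
c_0\big(v_j[t]\big)&\text{in } B_{0,j},\\
c_i\big(v_j[t]\,u_s[t]\big)&\text{in } B_{i,j},\text{ if } i\ge 1\text{ and its } s\text{-th marker is chosen.}
\end{cases} \tag{2}
$$

**Spacers.** Fix any integer $g\ge 3kdL$. For $0\le i\le r$, write down once each letter that is neither $\#$ nor owned by $S_i$. The *spacer* $G_i$ is the $g$-th power of this word. Every word of length at most $g$ over these letters is a subsequence of $G_i$.

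**The strings.** Let $B_{i,j}$ be empty for $j\notin[M]$, and define

$$
S_i=\prod_{j=1-M}^{2M} G_i\,B_{i,j}\,G_i\qquad(0\le i\le r).
$$

A position of $S_i$ is *owned* if it holds a letter owned by $S_i$. All owned positions lie in blocks. A block of $S_0$ has at most $dL+d+2$ of them, and a nonempty block of any other string has $(d+1)L$. So $k$ blocks, one from each string, together have at most $(2k+2)dL\le g$ owned positions. The total number of owned positions in all the strings is

$$
T=M\big(dL+2+r(d+1)L\big)+\sum_{j\in[M]}\sum_{t\in[d]}v_j[t].
$$

**Proposition 2.** *The strings $S_0,\dots,S_r$ have a common subsequence of length greater than $T-M$ if and only if a solution exists.*

## 3. Proof of Proposition 2

### A solution gives a long common subsequence

Fix a solution. For each $h=-M,\dots,M$ we construct a common subsequence $Z_h$ of the $k$ pieces

$$
G_i\,B_{i,\,j_i+h}\,G_i\qquad(0\le i\le r).
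$$

As $h$ increases, these pieces run through each $S_i$ from left to right and cover all its nonempty blocks. So $Z_{-M}\cdots Z_M$ will be a common subsequence of $S_0,\dots,S_r$.

*Case $h\ne0$.* Let $Y_i$ be the sequence of letters at the owned positions of $B_{i,j_i+h}$, leaving out the marker. Put $Z_h=Y_0Y_1\cdots Y_r$, so that $|Z_h|\le g$. In the $i$-th piece, $Y_i$ embeds in the block, $Y_0\cdots Y_{i-1}$ embeds in the left spacer, and $Y_{i+1}\cdots Y_r$ embeds in the right spacer.

*Case $h=0$.* Choose the marker of $B_{0,j_0}$ and, for each $i\in[r]$, the $s_i$-th marker of $B_{i,j_i}$. Number the cells accordingly. For each integer $q$, let $w_q$ list in increasing order the digits $i$ for which $B_{i,j_i}$ has a cell numbered $q$.

Whenever cell $q$ of $B_{0,j_0}$ contains a star, we insert a star into $w_q$ as follows. Here $q=tL$ for some $t$ with $v_{j_0}[t]=1$, and $w_q=C$. By (1) and (2), there is a $p\in[r]$ such that cell $q$ of $B_{p,j_p}$ is $c_p(0)$. Insert the star between $p-1$ and $p$. The resulting word is a subsequence of $c_0(1)$, of $c_p(0)$, and of both $c_i(0)$ and $c_i(1)$ for every $i\in[r]\setminus\{p\}$.

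Thus every $w_q$ is a subsequence of cell $q$ in each of the $k$ blocks that has such a cell. Put

$$
Z_0=\cdots w_{-1}\,w_0\;\#\;w_1\,w_2\cdots .
$$

This word has one letter for each owned position of the $k$ blocks, so $|Z_0|\le g$. To embed it in the $i$-th piece, send $\#$ to the chosen marker, and send $w_q$ into cell $q$ whenever that cell exists. The remaining words $w_q$ form a prefix and a suffix of $Z_0$. They contain no marker and no letter owned by $S_i$, so they embed in the two spacers.

Altogether, $Z_{-M}\cdots Z_M$ has one letter for each owned position, except for the markers of the $M-1$ blocks $B_{0,j}$ with $j\in[M]\setminus\{j_0\}$. Its length is $T-M+1$.

### A long common subsequence gives a solution

Let $Z$ be a common subsequence with $|Z|>T-M$, and fix an embedding of $Z$ in each string. Call an owned position *missed* if no letter of $Z$ is matched to it. Each letter of $Z$ is matched to exactly one owned position, namely the one in its owner. So the number of missed positions is $T-|Z|<M$.

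**Step 1: some block has no miss.** For $j\in[M]$, let $W_j$ be the part of $Z$ that is matched into $B_{0,j}$. Say that a missed position *spoils* $j$ if either

- it lies in $B_{0,j}$, or
- it lies in some $S_i$ with $i\ge1$, between two positions matched to letters of $W_j$.

The words $W_j$ are disjoint contiguous parts of $Z$, and embeddings preserve order. So each missed position spoils at most one index, and some index $j_0\in[M]$ is not spoiled. Put $W=W_{j_0}$.

The word $W$ begins with $\#$ and contains all $dL+1$ zeros and all stars of $B_{0,j_0}$. Spacers contain no markers. Hence, for each $i\in[r]$, the first letter of $W$ is matched to the $s_i$-th marker of a block $B_{i,j_i}$, for some $s_i\in[L]$ and $j_i\in[M]$. We show that these indices form a solution.

Number the cells of the $k$ blocks from these markers. Every cell of $S_i$ contains the digit $i$ exactly once, and $j_0$ is not spoiled. So for $0\le i\le r$:

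$$
\text{the successive digits } i \text{ of } W \text{ are matched in cells } 1,2,\dots \text{ of } B_{i,j_i}, \text{ and } W \text{ skips no } i \text{ in } S_i. \tag{3}
$$

**Step 2: the digits of $W$ begin with $C^{dL}\,0$.** We read the digits of $W$ one at a time. The first is $0$, because a zero directly follows the marker in $B_{0,j_0}$. Suppose the digits read so far are $C^{q-1}\,0\,1\cdots p$, where $q\in[dL]$ and $0\le p\le r$. There is a next digit, because $W$ has $dL+1$ zeros.

- *If $p<r$,* put $i=p+1$ and look at $S_i$. Its digits after the chosen marker begin with $C^{dL}$. So the $q$-th $p$ of $W$ is matched no earlier than the $p$ of cell $q$, and the next digit is matched no earlier than the $i$ of cell $q$. Only $q-1$ digits $i$ have been read. By (3), the next digit is $i$.
- *If $p=r$,* look at $S_0$. Each of its cells contains exactly one $r$, at its end. So the $q$-th $r$ of $W$ is matched no earlier than the end of cell $q$, and the next digit is matched no earlier than the $0$ of cell $q+1$. Only $q$ zeros have been read. By (3), the next digit is $0$.

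This proves the claim by induction.

**Step 3: the stars certify (1).** Let $t\in[d]$ satisfy $v_{j_0}[t]=1$, and put $q=tL$. By (2), cell $q$ of $B_{0,j_0}$ has a star, and this star belongs to $W$. It comes after the $q$-th $0$ of $W$. It comes before the $q$-th $r$ of $W$, because only $q-1$ digits $r$ precede it in the block. By Step 2, it therefore lies between the $q$-th $i-1$ and the $q$-th $i$ of $W$, for some $i\in[r]$.

In $S_i$, the first of these two digits is matched no earlier than the $i-1$ of cell $q$. By (3), the second is matched to the $i$ of cell $q$. So this cell has a star between $i-1$ and $i$, which means that it is $c_i(0)$. By (2), $v_{j_i}[t]\,u_{s_i}[t]=0$. This proves (1). $\qquad\blacksquare$

## 4. Proof of Theorem 1

Set

$$
b=\lceil (k+1)/\delta\rceil,\qquad a=\lfloor b/\varepsilon\rfloor-b\ \ge 0,\qquad K=ra+kb .
$$

Let $V$ be an instance of $K$-OV with $m$ vectors in $\{0,1\}^d$. Let $V^p$ be the list of the $m^p$ coordinatewise products of $p$-tuples from $V$, with the tuples in lexicographic order. The list $V^0$ consists of the all-ones vector. Apply Section 2 with

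$$
(u_s)=V^a,\quad L=m^a,\qquad (v_j)=V^b,\quad M=m^b,\qquad g=3k\big\lceil (dM)^{1/\varepsilon}/M\big\rceil .
$$

We have $g\ge 3kdL$ as required, because $(dM)^{1/\varepsilon}\ge d\,m^{a+b}=dLM$. The products in (1) range over all products of $K$ vectors from $V$. By Proposition 2, $V$ is a yes-instance if and only if the LCS of $S_0,\dots,S_r$ is longer than $T-M$.

**Length.** Blocks have length $O(g)$ and spacers have length $\Theta(g)$. So $N=\Theta(Mg)=\Theta\big((dM)^{1/\varepsilon}\big)$.

**Grammar.** For $i\in[r]$, $t\in[d]$ and $0\le p\le a$, let

$$
R_{i,t,p}=\prod_{u\in V^p}c_i\big(u[t]\big),\qquad E_{i,p}=c_i(0)^{m^p}.
$$

For $p=0$ these are single cells. For $p\ge1$, the word $E_{i,p}$ consists of $m$ copies of $E_{i,p-1}$. The word $R_{i,t,p}$ also consists of $m$ factors, one for each $x\in V$. That factor is $R_{i,t,p-1}$ if $x[t]=1$, and $E_{i,p-1}$ otherwise. These rules have total size $O(dm)$. Repeated squaring gives rules of total size $O(\log m)$ for $C^{L-1}$, $(C\#)^L$ and the spacers.

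For $i\in[r]$, the factor of $B_{i,j}$ belonging to coordinate $t$ is $R_{i,t,a}$ if $v_j[t]=1$, and $E_{i,a}$ otherwise. So each nonempty block, including each $B_{0,j}$, gets one rule of size $\Theta(d)$. Each $S_i$ gets one rule of size $\Theta(M)$. The total size is

$$
n=\Theta(dM)=\Theta(N^\varepsilon).
$$

**Running time.** The grammars and the number $T$ can be computed in time $m^{b+o(1)}$. This is $O(m^{K-1})$, since $K\ge2b\ge b+2$. Next, $rb/\varepsilon+b<r(a+b+1)+b=K+r$, so

$$
N^{k-1}n=m^{rb/\varepsilon+b+o(1)}=O(m^{K+k}).
$$

Finally, $(K+k)(1-\delta)\le K+k-\delta b\le K-1$. One call to the assumed LCS algorithm therefore decides $V$ in time $O(m^{K-1})$. $\qquad\blacksquare$

**Remarks.**

1. The number $g$ is needed only up to a constant factor. If $\varepsilon$ is not efficiently computable, run the LCS algorithm in parallel for all powers of two $g$ between $3kdL$ and a large fixed power of $m$, and stop when one run ends. These $O(\log m)$ instances all decide $V$. The extra logarithm is absorbed by the slack between $K+r$ and $K+k$.
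2. The reduction is deterministic and makes one call, so Theorem 1 holds for deterministic and for randomized algorithms alike.
3. Take $L=1$, let $u_1$ be the all-ones vector, and put $g=3kd$. Proposition 2 then reduces $k$-OV on $M$ vectors to the LCS of $k$ strings of length $O(dM)$. So Sections 2 and 3 alone also prove the uncompressed $N^{k-o(1)}$ bound of [2].
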